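\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ham}{\mathrm{Ham}_c}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{An elementary proof of $\cc^0$ symplectic flexibility\\ in codimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

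\begin{abstract}
Buhovsky and Opshtein proved that a symplectic homeomorphism can contract a
symplectic polydisc of codimension at least $4$. Their argument rests on a
quantitative $h$-principle. We give a short proof that uses neither an
$h$-principle nor general position. Its ingredients are two explicit
Hamiltonians and an infinite product bracketed in two ways. The same proof
shows that any diffeomorphism of $\C^{n-2}$ which is isotopic to the identity
with compact support extends to a symplectic homeomorphism of $\C^n$.
\end{abstract}

\section{Introduction}

Symplectic geometry has a $\cc^0$ counterpart thanks to the following result of
Eliashberg and Gromov.

\begin{thm*}
The symplectomorphisms of a symplectic manifold form a $\cc^0$-closed subgroup
of its group of diffeomorphisms.
\end{thm*}

One therefore calls a homeomorphism symplectic when it can be uniformly
approximated by symplectomorphisms. Such a map may be smooth along a
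submanifold without being smooth around it, and the theorem says nothing about
this situation.

\begin{question}\label{q:main}
Let $N$ be a smooth submanifold of $(M,\omega)$. Which diffeomorphisms of $N$
are restrictions of symplectic homeomorphisms of $M$? Must they preserve
$\omega_{|N}$?
\end{question}

Some submanifolds are rigid. Humili\`ere, Leclercq and Seyfaddini \cite{HLS}
showed that a smooth image of a coisotropic submanifold under a symplectic
homeomorphism is coisotropic, and that the characteristic foliations
correspond. Buhovsky and Opshtein \cite{BO16}, who raised the second half of
question \ref{q:main}, answered it positively when $N$ is coisotropic or has
codimension $2$. They also discovered that the answer is negative for
symplectic submanifolds of codimension $4$ or more. This last result is the
subject of the present note.

\subsection{Main results}

Our purpose is to give a new proof of the main theorem of \cite{BO16}. Below,
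$\D(1)\subset\C$ is the closed disc of area $1$ centred at the origin.

\begin{thm}[{\cite[Theorem 1]{BO16}}]\label{thm:contract}
Let $n\geqslant m+2$, and let $\mathcal U$ be any neighbourhood of
$Q=\D(1)^m\times\{0\}$ in $\C^n$. Some symplectic homeomorphism $h$ of $\C^n$,
compactly supported in $\mathcal U$, satisfies $h(x)=x/2$ for all $x\in Q$.
\end{thm}

The argument does not depend on the particular form of the contraction, and it
gives the following statement.

\begin{thm}\label{thm:extend}
Let $V\subset\C^{n-2}$ be bounded, open and convex, let $B_\eps\subset\C^2$ be
the open ball of radius $\eps>0$ about $0$, and put $U=V\times B_\eps$. Let
$\phi$ be the time-$1$ map of a smooth isotopy of $\C^{n-2}$ which starts at
the identity and has compact support in $V$. Then there is a homeomorphism $h$
of $\C^n$, uniform limit of Hamiltonian diffeomorphisms compactly supported in
$U$, such that
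\[
h(z,0)=(\phi(z),0)\qquad\text{for all } z\in\C^{n-2}.
\]
\end{thm}

In particular, the approximating maps in theorem \ref{thm:contract} can be
supported in a fixed compact subset of $\mathcal U$, as in
\cite[Remark 2.3]{BO16}. The version for discs in arbitrary manifolds
\cite[Theorem 2.1]{BO16} also follows, see corollary \ref{cor:discs}.

\subsection{Comparison with earlier work}

The construction of \cite{BO16} starts from two ideas, and we borrow both. The
symplectic area of a disc can be changed by winding it rapidly in one normal
direction. The change can then be cancelled by winding it much more rapidly,
and in the opposite sense, in a second normal direction.

Each step of the induction in \cite{BO16} calls for two $\cc^0$-small
Hamiltonian isotopies. The first one flattens a doubly wound disc, and the
authors point out that it could be made fairly explicit
\cite[Figure 1]{BO16}. The second one has to move a disc of unknown shape
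inside an open set of unknown shape. Both are obtained from a quantitative
$h$-principle \cite[Theorem 2]{BO16}. Its proof treats in turn the vertices,
edges and faces of a fine grid, using relative $h$-principles and a series of
general position arguments. The same strategy reappears in \cite{BO22}, where a
symplectic disc is sent to an isotropic one, and quantitative $h$-principles
are also central to \cite{BHS} and \cite{Sto}. The latter paper contains in
addition an explicit construction for a different problem, that of making an
isotropic arc transverse by a contact homeomorphism. We know of no earlier
proof of theorem \ref{thm:contract} that avoids the quantitative
$h$-principle.

Our proof departs from \cite{BO16} in two places. First, we let $\phi$ and
$\phi^{-1}$ play symmetric roles. This removes the second isotopy altogether,
and it produces the inverse of $h$ at the same time as $h$. Second, we give a
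formula for the first isotopy. It is small because it takes place near the
null cone of the form $k|w_1|^2-l|w_2|^2$ (lemma \ref{le:cancel}). The formula
works in all dimensions, so no reduction to $2$-discs is needed. We do not
reprove the quantitative $h$-principle, which has other uses.

The remaining ingredients have classical sources. Rapid spirals go back to
Nash \cite{Nash}, and to Gromov \cite[\S3.4.2]{Gro} in the symplectic setting.
Our twists are the usual suspensions of Hamiltonian circle actions, and our
lifts are a variant of the lifting step in symplectic folding \cite{LM}.
Bracketing an infinite product in two ways is the Eilenberg--Mazur swindle
\cite{Maz}. Convergence is forced by choosing each parameter after the
preceding conjugating map, as in the method of Anosov and Katok \cite{AK}.

\subsection{Organization of the paper}

Section \ref{sec:flex} contains the whole proof of theorems
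\ref{thm:contract} and \ref{thm:extend}, and relies on none of the works just
cited. We first reduce to a special class of diffeomorphisms. We then carry
out the limiting argument in section \ref{sec:swindle}, and construct the maps
it requires in section \ref{sec:explicit}. Section \ref{sec:discs} transfers
the result to discs in a general symplectic manifold.

\subsection{Notations and conventions}

\begin{itemize}
\item Points of $\C^n=\C^{n-2}\times\C^2$ are written $(z,w)$ or
$(z,w_1,w_2)$, and $w=q+ip$ with $q,p\in\R^2$. We identify $\C^{n-2}$ with
$N:=\{w=0\}$.

\item $\langle\cdot,\cdot\rangle$ is the real Euclidean scalar product. The
Hamiltonian vector field of $H$ is $X_H=-i\nabla H$, so that
$\dot q=\partial_pH$ and $\dot p=-\partial_qH$.

\item For an open set $W\subset\C^n$, $\Ham(W)$ is the group of time-$1$ maps
of time-dependent Hamiltonians with compact support in $W$. We view them as
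maps of $\C^n$, and write $fg$ for $f\circ g$.

\item $V$, $\eps$ and $U$ are as in theorem \ref{thm:extend}, and
$G:=\Ham(U)$. We set
\[
d(f,g):=\sup|f-g|,\qquad \bar d(f,g):=d(f,g)+d(f^{-1},g^{-1}).
\]

\item $\overline G$ is the set of homeomorphisms of $\C^n$ that are uniform
limits of elements of $G$. They are symplectic homeomorphisms with support in
the compact set $\overline U$, hence uniformly continuous. Together with the
identity $d(g^{-1},h^{-1})=d(h^{-1}h,h^{-1}g)$, this shows that $\overline G$
is a group. A $\bar d$-Cauchy sequence $(F_j)$ in $G$ converges to an element
of $\overline G$, because the uniform limits of $F_j$ and $F_j^{-1}$ are
inverse to each other.
\end{itemize}

\section{Flexibility of a codimension $4$ symplectic subspace}\label{sec:flex}

We first isolate the case of theorem \ref{thm:extend} in which all points move
in the same direction.

\begin{definition}
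A \emph{push} is a diffeomorphism of $\C^{n-2}$ of the form
$\phi(z)=z+\rho(z)^2v$, where $v\in\C^{n-2}$ and $\rho\in\cc_c^\infty(V,\R)$.
\end{definition}

\begin{theorem}\label{thm:push}
For every push $\phi$ there is $h\in\overline G$ with $h_{|N}=\phi$.
\end{theorem}

Both results of the introduction follow from this one.

\begin{proof}[Proof of theorems \ref{thm:contract} and \ref{thm:extend}]
The diffeomorphisms of $N$ that extend to elements of $\overline G$ form a
group. It contains the pushes by theorem \ref{thm:push}, so theorem
\ref{thm:extend} follows from lemma \ref{le:generate} below.

In theorem \ref{thm:contract}, $Q$ is a compact convex subset of $N$
containing $0$, because $m\leqslant n-2$. Let $V$ be its open
$\eps$-neighbourhood in $N$, with $\eps$ so small that
$\overline U\subset\mathcal U$. Take $\chi\in\cc_c^\infty(V)$ equal to $1$ on
$Q$. For $t\geqslant0$, the time-$t$ flow of the vector field $-\chi(z)z$
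equals $e^{-t}\,\id$ on $Q$. Apply theorem \ref{thm:extend} to this map, with
$t=\log2$.
\end{proof}

\begin{lemma}\label{le:generate}
Every $\phi$ as in theorem \ref{thm:extend} is a finite composition of pushes.
\end{lemma}

\begin{proof}
Let $K\subset V$ be a compact set supporting the isotopy, let
$\chi\in\cc_c^\infty(V)$ equal $1$ on $K$, and let $(u_j)$ be the standard
real basis of $\C^{n-2}$. Given $s>0$, a fine subdivision of the isotopy
writes $\phi$ as a composition of maps $\id+\sum f_ju_j$ with
$\supp f_j\subset K$ and $\|f_j\|_{\cc^1}<s$. Since $\chi^2f_j=f_j$,
\[
f_ju_j=\big(\chi\sqrt{s+f_j}\,\big)^2u_j+\chi^2\cdot(-su_j).
\]
So each of these maps has the form $\id+\sum_{j=1}^{4n-8}\rho_j^2v_j$, where
$\rho_j\in\cc_c^\infty(V)$ and $\|\rho_j^2v_j\|_{\cc^1}\leqslant Cs$, with $C$
depending only on $\chi$. If $s$ is small, the partial sums
$\psi_r=\id+\sum_{j\leqslant r}\rho_j^2v_j$ are diffeomorphisms with support
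in $V$. Then $\psi_0=\id$, and each
$\psi_r\psi_{r-1}^{-1}=\id+(\rho_r\circ\psi_{r-1}^{-1})^2v_r$ is a push.
\end{proof}

From now until the end of the section, we fix a push $\phi(z)=z+\rho(z)^2v$.

\subsection{Proof of theorem \ref{thm:push}}\label{sec:swindle}

For $g\in G$, put
\[
\|g\|_N:=\inf\{\,d(c,\id)\ :\ c\in G,\ c_{|N}=g_{|N}\,\}.
\]
All the symplectic geometry we need is in the next statement, which is proved
in section \ref{sec:explicit}.

\begin{proposition}\label{prop:ab}
There are sequences $(a_k)$ and $(b_l)$ in $G$ such that
\begin{itemize}
\item[(i)] $a_k\to\phi$ uniformly on $N$;
\item[(ii)]
$\displaystyle\lim_{k\to\infty}\limsup_{l\to\infty}\|a_kb_l\|_N=0$ \ and \
$\displaystyle\lim_{l\to\infty}\limsup_{k\to\infty}\|b_la_k\|_N=0$.
\end{itemize}
\end{proposition}

We shall select $g_1,g_2,\dots$, with $g_j$ taken from $(a_k)$ for odd $j$ and
from $(b_l)$ for even $j$, and compare the two bracketings
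\[
(g_1g_2)(g_3g_4)\cdots\qquad\text{and}\qquad g_1(g_2g_3)(g_4g_5)\cdots.
\]
By (ii), each bracket agrees on $N$ with a map close to the identity. This
will turn the two products into two homeomorphisms, which by (i) will differ
by $\phi$ on $N$.

Here are the details. Write $P_j:=g_1\cdots g_j$ and $P_0=F_0:=\id$. At stage
$j\geqslant1$ we choose a number $\delta_j>0$, then the map $g_j$, then a map
$F_j\in G$.

\medskip\noindent\emph{Choice of $\delta_j$.}
The maps $P_{j-1}$ and $F_{j-1}$ are already known. Since $P_{j-1}$ and
$F_{j-1}^{-1}P_{j-1}$ are uniformly continuous, and
$d(c^{-1},\id)=d(c,\id)$, there is $\delta_j>0$ such that for all $c\in G$,
\begin{equation}\label{eq:delta}
d(c,\id)<\delta_j\quad\Longrightarrow\quad
\bar d\big(P_{j-1}\,c\,P_{j-1}^{-1}F_{j-1},\,F_{j-1}\big)\leqslant2^{-j}.
\end{equation}

\noindent\emph{Choice of $g_j$.}
Take $g_j$ so far along its sequence that
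\begin{itemize}
\item[(A)] $\|g_jg\|_N<\delta_j$ for all sufficiently late terms $g$ of the
other sequence;
\item[(B)] $\|g_{j-1}g_j\|_N<\delta_{j-1}$, if $j\geqslant2$;
\item[(C)] $|P_{j-1}g_j-P_{j-1}\phi|\leqslant2^{-j}$ on $N$, if $j$ is odd.
\end{itemize}
Each condition holds for all late enough choices of $g_j$. For (A) this is
(ii), for (B) it is condition (A) of the previous stage, and for (C) it is (i)
and the uniform continuity of $P_{j-1}$.

\medskip\noindent\emph{Choice of $F_j$.}
Put $F_1:=g_1$. For $j\geqslant2$, (B) gives $c_j\in G$ with
$d(c_j,\id)<\delta_{j-1}$ and $c_j=g_{j-1}g_j$ on $N$. Put
\[
F_j:=P_{j-2}\,c_j\,P_{j-2}^{-1}F_{j-2}.
\]

We have $F_j=P_j$ on $N$ for every $j$. This is clear for $j=0,1$, and if it
holds for $j-2$, then $F_j=P_{j-2}c_j=P_{j-2}g_{j-1}g_j=P_j$ on $N$. Moreover,
\eqref{eq:delta} at stage $j-1$ gives $\bar d(F_j,F_{j-2})\leqslant2^{1-j}$.
Hence $(F_{2j})$ and $(F_{2j+1})$ converge to elements $F_{\mathrm{even}}$ and
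$F_{\mathrm{odd}}$ of $\overline G$. Since $\phi(N)=N$, condition (C) reads
$|F_j-F_{j-1}\phi|\leqslant2^{-j}$ on $N$ for odd $j$. In the limit,
$F_{\mathrm{odd}}=F_{\mathrm{even}}\,\phi$ on $N$. Therefore
\[
h:=F_{\mathrm{even}}^{-1}F_{\mathrm{odd}}\in\overline G
\]
restricts to $\phi$ on $N$. \qed

\subsection{Proof of proposition \ref{prop:ab}}\label{sec:explicit}

Every map we construct has the form $T\sigma T^{-1}$, where $T$ is a
\emph{twist} and $\sigma$ is a \emph{lift}. We begin by defining these.

For $k,l\geqslant0$, let
\[
\mu_{k,l}(w):=k|w_1|^2-l|w_2|^2,\qquad\theta(z):=-2\langle iv,z\rangle .
\]
The equations of motion of the Hamiltonian $\langle iv,z\rangle\,\mu_{k,l}(w)$
are $\dot z=\mu_{k,l}(w)v$, $\dot w_1=ik\theta(z)w_1$ and
$\dot w_2=-il\theta(z)w_2$. They preserve $|w_1|$ and $|w_2|$, and also
$\theta$ because $\theta(v)=0$. The time-$1$ map is therefore the twist
\begin{equation}\label{eq:twist}
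T_{k,l}(z,w)=\big(z+\mu_{k,l}(w)v,\ e^{ik\theta(z)}w_1,\
e^{-il\theta(z)}w_2\big).
\end{equation}
It is a symplectomorphism of $\C^n$ which preserves $|w|$ and fixes $N$
pointwise.

A lift raises $N$ to the graph of $f\xi$, where
$f\in\cc_c^\infty(\C^{n-2},\R)$ and $\xi\in\R^2\subset\C^2$. It does so within
any prescribed neighbourhood of the compact set
\[
\Gamma(f,\xi):=\{(z,tf(z)\xi)\ :\ z\in\supp f,\ 0\leqslant t\leqslant1\}.
\]

\begin{lemma}\label{le:lift}
Let $W$ be an open neighbourhood of $\Gamma(f,\xi)$, and let $\delta>0$. There
are $\sigma\in\Ham(W)$ and $\eta>0$ such that $\sigma$ changes the
$z$-coordinate of every point by less than $\delta$, and
\[
\sigma(z,w)=(z,w+f(z)\xi)\qquad\text{whenever }|w|<\eta\text{ and }
\langle\xi,p\rangle=0 .
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ and $\chi\in\cc_c^\infty(W)$ with $\chi=1$ on the
$\eta$-neighbourhood of $\Gamma(f,\xi)$. Let $\beta:\R\to\R$ be smooth with
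$\beta(s)=s$ near $0$, and let $\sigma$ be the time-$1$ map of
\[
H(z,w):=\chi(z,w)\,f(z)\,\beta(\langle\xi,p\rangle).
\]
We have $|\dot z|=|\nabla_zH|\leqslant\sup|\nabla_z(\chi f)|\cdot\sup|\beta|$,
which is less than $\delta$ if we take $\sup|\beta|$ small enough. On the
hyperplane $\langle\xi,p\rangle=0$ we have $X_H=(0,\chi f\xi)$. Let $(z,w)$
lie in this hyperplane, with $|w|<\eta$. The path $(z,w+tf(z)\xi)$,
$t\in[0,1]$, stays in the hyperplane because $\xi$ is real. Either $f(z)=0$,
or $\chi=1$ along the path. In both cases the path is a trajectory of $X_H$.
\end{proof}

\noindent\textbf{Step I: the maps $a_k$ and $b_l$.}
Since $\phi$ is the identity outside $V$, it preserves $V$. Put
$\tilde\rho:=\rho\circ\phi^{-1}\in\cc_c^\infty(V)$ and
$R:=\max|\rho|=\max|\tilde\rho|$. Then
\[
\phi^{-1}(z)=z-\tilde\rho(z)^2v,\qquad\theta\circ\phi=\theta .
\]

Let $k>R^2/\eps^2$ be an integer, and let $\xi=(1/\sqrt k,0)$. For
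$z\in\supp\rho$ and $t\in[0,1]$, the point $T_{k,0}(z,t\rho(z)\xi)$ has
$|w|<\eps$. Its first coordinate $z+t^2\rho(z)^2v$ lies on the segment
$[z,\phi(z)]$, hence in the convex set $V$. So $W=T_{k,0}^{-1}(U)$ is a
neighbourhood of $\Gamma(\rho,\xi)$. Let $\sigma$ be given by lemma
\ref{le:lift}, say with $\delta=1$, and set
\[
a_k:=T_{k,0}\,\sigma\,T_{k,0}^{-1}\in G .
\]
As $T_{k,0}$ fixes $\{w_1=0\}$ pointwise, there is $\eta_k>0$ such that
\begin{equation}\label{eq:a}
a_k(z,0,w_2)=\Big(\phi(z),\ \frac{\rho(z)}{\sqrt k}\,e^{ik\theta(z)},\
w_2\Big)\qquad\text{for all $z$ and }|w_2|<\eta_k .
\end{equation}
Taking $w_2=0$ proves assertion (i) of the proposition.

For $l>R^2/\eps^2$, define $b_l\in G$ in the same way from $T_{0,l}$,
$\tilde\rho$ and $\xi=(0,1/\sqrt l)$. The relevant segment is now
$[z,\phi^{-1}(z)]\subset V$, and we get $\eta_l'>0$ such that
\begin{equation}\label{eq:b}
b_l(z,w_1,0)=\Big(\phi^{-1}(z),\ w_1,\
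\frac{\tilde\rho(z)}{\sqrt l}\,e^{-il\theta(z)}\Big)
\qquad\text{for all $z$ and }|w_1|<\eta'_l .
\end{equation}

\medskip\noindent\textbf{Step II: their products.}
For $f\in\cc_c^\infty(V,\R)$, consider the doubly wound graph
\[
S^f_{k,l}(z):=\Big(z,\ \frac{f(z)}{\sqrt k}\,e^{ik\theta(z)},\
\frac{f(z)}{\sqrt l}\,e^{-il\theta(z)}\Big).
\]
Compose \eqref{eq:a} and \eqref{eq:b} in both orders, and use
$\tilde\rho\circ\phi=\rho$ and $\theta\circ\phi=\theta$. This gives, for all
$z$,
\begin{equation}\label{eq:products}
\begin{aligned}
a_kb_l(z,0)&=S^{\tilde\rho}_{k,l}(z)&&\text{if }R/\sqrt l<\eta_k,\\
b_la_k(z,0)&=S^{\rho}_{k,l}(z)&&\text{if }R/\sqrt k<\eta'_l .
\end{aligned}
\end{equation}
It remains to reach these graphs from $N$ by small elements of $G$, with a
bound that does not depend on the ratio $k/l$.

\begin{lemma}\label{le:cancel}
Let $f\in\cc_c^\infty(V,\R)$ with $|f|\leqslant R$, let
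$0<\delta\leqslant\eps$, and let $k,l>2R^2/\delta^2$. Then there is $c\in G$
with $d(c,\id)\leqslant5\delta$ and $c(z,0)=S^f_{k,l}(z)$ for all $z$.
\end{lemma}

\begin{proof}
Write $T=T_{k,l}$, $\mu=\mu_{k,l}$ and $\xi=(1/\sqrt k,1/\sqrt l)$. Then
$R|\xi|<\delta$ and $\mu(\xi)=0$. So on $\Gamma(f,\xi)$ we have $z\in V$,
$|w|<\delta$ and $\mu(w)=0$. By \eqref{eq:twist}, the open set
\[
W:=T^{-1}(U)\cap\{(z,w)\ :\ |w|<\delta,\ |\mu(w)v|<\delta\}
\]
therefore contains $\Gamma(f,\xi)$. Let $\sigma\in\Ham(W)$ be given by lemma
\ref{le:lift} for this $\delta$, and put $c:=T\sigma T^{-1}\in G$. Then
$c(z,0)=T(z,f(z)\xi)=S^f_{k,l}(z)$.

The map $c$ is the identity outside $T(W)$. If $(z,w)\in W$, then
$(z',w'):=\sigma(z,w)$ also lies in $W$, and $c$ sends $T(z,w)$ to
$T(z',w')$. By \eqref{eq:twist}, the distance between these two points is at
most
\[
|z'-z|+|\mu(w')v|+|\mu(w)v|+|w'|+|w|<5\delta .\qedhere
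\]
\end{proof}

Let $0<\delta\leqslant\eps$. By \eqref{eq:products} and lemma \ref{le:cancel},
for each $k>2R^2/\delta^2$ we have $\|a_kb_l\|_N\leqslant5\delta$ for all
large $l$. Likewise, for each $l>2R^2/\delta^2$ we have
$\|b_la_k\|_N\leqslant5\delta$ for all large $k$. This is assertion (ii), and
the proof of proposition \ref{prop:ab} is complete. \qed

\begin{remark}
Lemma \ref{le:cancel} shows the role of the codimension. It needs a nonzero
vector $\xi$ on which the Hamiltonian $\mu$ of the rotation vanishes, and a
nontrivial rotation of $\C$ has no such vector. This agrees with the rigidity
in codimension $2$ proved in \cite[Theorem 3]{BO16}.
\end{remark}

\section{Flexibility of symplectic discs in arbitrary manifolds}
\label{sec:discs}

Let $\overline D\subset\C$ be the closed disc of radius $1$.

\begin{corollary}[{\cite[Theorem 2.1]{BO16}}]\label{cor:discs}
Let $(M,\omega)$ be connected, of dimension $2n\geqslant6$. Let
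$u_1,u_2:\overline D\to M$ be smooth embeddings with
$u_j^*\omega=r_j^2\,\omega_{\st}$, where $r_1,r_2>0$. Then $u_2=h\circ u_1$
for some homeomorphism $h$ of $M$ which is a uniform limit of Hamiltonian
diffeomorphisms supported in a fixed compact set.
\end{corollary}

\begin{proof}
We use two standard facts of smooth symplectic geometry (see \cite{MS} for the
tools involved). First, by the symplectic neighbourhood theorem, there are
symplectic embeddings $\Psi_j$ into $M$ of neighbourhoods of
$r_j\overline D\times\{0\}\subset\C\times\C^{n-1}$, with
$\Psi_j(r_j\zeta,0)=u_j(\zeta)$ for $\zeta\in\overline D$. Second, on a
connected manifold any two germs of Darboux charts are related by a compactly
supported Hamiltonian diffeomorphism. So there is such a diffeomorphism $g$
with $g\Psi_1=\Psi_2$ on a closed ball about $0$ of some radius
$s\in(0,\min(r_1,r_2))$.

The proof of theorem \ref{thm:contract} applies to
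$r_j\overline D\times\{0\}$ with the ratio $e^{-t}=s/r_j$, and with supports
in a compact subset of the domain of $\Psi_j$. Transport the resulting
homeomorphism and its approximations by $\Psi_j$, and extend them by the
identity. We obtain homeomorphisms $h_j$ of $M$ with
$h_ju_j(\zeta)=\Psi_j(s\zeta,0)$. Then $h:=h_2^{-1}g\,h_1$ has the required
properties.
\end{proof}

\end{document}
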